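# A PTAS for Matroid Basis Testing on Partition Matroids with Arbitrary Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Matroid Basis Testing (MBT), the elements of a matroid are active independently with known probabilities. One must decide, by adaptive tests of minimum expected cost, whether some basis is entirely active. Hellerstein, Plank, and Schewior gave a constant-factor approximation for partition matroids with unit costs and asked whether one exists for arbitrary costs.

We give a polynomial-time approximation scheme (PTAS) for arbitrary costs. It applies to every conjunction of symmetric Boolean functions on disjoint sets of variables. The main step shows that the partition classes can be coordinated almost optimally with a constant amount of communication. We also show that MBT on binary matroids has no constant-factor approximation unless NP = RP.

## 1 Introduction

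An instance of Stochastic Boolean Function Evaluation (SBFE) consists of a function $f:\{0,1\}^n\to\{0,1\}$ and independent variables $x_1,\dots,x_n$ with $\Pr[x_i=1]=p_i\in(0,1)$. Testing $x_i$ reveals its value and costs $c_i\ge0$. A strategy tests adaptively until the outcomes determine $f(x)$, and its expected cost is to be minimized. An algorithm only has to produce the next test at each step, and it is compared with the optimal adaptive strategy.

Hellerstein, Plank, and Schewior [14] introduced *Matroid Basis Testing*, in which $f(x)=1$ iff $\{i:x_i=1\}$ contains a basis of a given matroid. For a partition matroid, $f$ is a conjunction of $k_j$-of-$n_j$ functions on disjoint sets of variables. Their main theorem is a randomized $O(1)$-approximation for this case with unit costs. They leave open both arbitrary costs and general matroids.

We remove the unit-cost assumption and bring the factor down to $1+\varepsilon$. Recall that a function is *symmetric* if its value depends only on the number of 1s in its input.

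**Theorem 1.** *For every fixed $\varepsilon>0$, there is a randomized polynomial-time $(1+\varepsilon)$-approximation algorithm for SBFE with arbitrary costs when $f=g_1\wedge\dots\wedge g_d$ and the $g_j$ are symmetric functions on disjoint sets of variables. In particular, MBT on partition matroids with arbitrary costs has a PTAS.*

Here $d$ is part of the input. The exponent of the running time grows extremely fast with $1/\varepsilon$, but for $d=1$ it is moderate. The case $d=1$ also covers the budget-in-expectation problem MP0 of [14], which asks to maximize the probability of certifying $f(x)=0$ subject to a bound on the expected cost. In [14], MP0 is approximated within a constant factor for unit costs.

**Theorem 2.** *For a symmetric function with arbitrary costs, SBFE has a $(1+\varepsilon)$-approximation and MP0 has a $(1-\varepsilon)$-approximation. Both run in time $(n/\varepsilon)^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ times a polynomial in the input size.*

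Some restriction on the matroid is necessary.

**Theorem 3.** *Unless NP = RP, MBT on binary matroids given by a matrix has no randomized polynomial-time constant-factor approximation, even with unit costs and equal probabilities.*

### 1.1 Technical Overview

We call the variable set of each $g_j$ a *block*.

**One block.** Suppose $x_a$ is at least as good as $x_b$ in both ratios $c/p$ and $c/(1-p)$. A coupling shows that it never helps to test $x_b$ before $x_a$. After rounding the costs, this leaves only polynomially many relevant states per block (Section 2).

**Additive error suffices.** We allow a strategy to give up for a penalty $H$. By using geometrically growing penalties with a random offset, we reduce Theorem 1 to solving this problem with additive error $\delta H$ (Section 3).

**Protocols.** In a *protocol*, the blocks act independently, except that a token of constant size visits each of them a constant number of times. The performance of a protocol is a linear function of a product of constant-size matrices, so it can be optimized by dynamic programming (Section 4).

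**Protocols are nearly optimal.** We measure the importance of a block by a potential, and choose thresholds so that blocks of intermediate potential can be discarded. Only constantly many blocks reach high potential, and each of them needs only constantly many batches of tests (Section 5). The other blocks matter through aggregate statistics. An entropy argument shows that independent local rules can reproduce these statistics (Section 6).

### 1.2 Further Discussion of Related Work

For one $k$-of-$n$ function, SBFE is solved exactly using the ratios $c/p$ and $c/(1-p)$ [3, 19]. Evaluating a symmetric function is equivalent to unweighted Stochastic Score Classification [13]. To our knowledge, the best previous factor for it with arbitrary costs is $3+2\sqrt2$ [17]. The PTAS of [16] concerns unit costs and the best *non-adaptive* strategy. For partition matroids with arbitrary costs, [11] gives a factor $O(d^2\log d)$. Recent work treats certification of matroid bases under correlations [12] and identification of minimum spanning trees [9]. Our problem is also a bandit superprocess; see [5, 6] for approximations of such processes by committing policies.

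Several ingredients have precedents.

- Lemma 1 extends the exchange argument behind the InsideOut strategy of [14], and our first rounding mirrors their amortized cost.
- The counting in Lemma 2 follows Chekuri and Khanna [7].
- Randomly shifted scales appear in Sitters's schemes for latency problems [20].
- Describing adaptive policies by constant-size signatures goes back to [4, 10].
- The potential $w$ below is a form of Whittle's retirement value [21].
- Conditioning on a not-too-rare event and splitting the relative entropy among coordinates is familiar from parallel repetition [18].

## 2 Preliminaries

Free tests can be performed at the outset, so we assume $c_i>0$. A *state* of a block is a partial assignment to its variables. It is an *$\ell$-certificate* if it forces $g_j=\ell$. The *status* of a state says whether it is a 0-certificate, a 1-certificate, or neither. By symmetry, the status depends only on the numbers of 0s and 1s seen, and a certificate remains one when these numbers increase. The value of $f$ is certified iff some block has a 0-certificate or all blocks have 1-certificates.

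A *local strategy* is a possibly randomized strategy that tests within one block and may stop at any time. Seen from one block, every strategy is a local strategy, because the other blocks act as private randomness.

**Fact 1.** *Suppose that while a strategy runs, each block $j$ may be* started *at a stopping time. At that time we fix a nonnegative function $\rho_j$ of the block's subsequent tests and outcomes, such that $\mathbb E\rho_j\le1$ under every local strategy. Put $\rho_j=1$ if $j$ is never started. Then $\mathbb E\prod_j\rho_j\le1$.*

*Proof.* Let $m_j$ be 1 before the start, and afterwards the largest conditional expectation of $\rho_j$ over local continuations. Each test changes only one $m_j$, so $\prod_jm_j$ is a supermartingale. At the end, $\rho_j\le m_j$. ∎

We also use two standard bounds on the total variation distance $d_{TV}$.

**Fact 2.**

*(a) If $S$ is a sum of independent Bernoulli variables and has variance $v$, then $d_{TV}(S,S+k)\le|k|\max_t\Pr[S=t]=O(|k|/\sqrt v)$ for every integer $k$ (by unimodality and [2]).*

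*(b) Consider independent random vectors, the $i$-th being some coordinate unit vector with probability $q_i$ and zero otherwise. Their sum is within distance $\sum_iq_i^2$ of a vector of independent Poisson variables with the same means [15].*

### 2.1 Testing in chain order

A *server* for a block is a randomized procedure that answers a user's adaptive queries to the block's variables, using real tests of its own choice. It is *faithful* if its answers have the same distribution as the true values, and it has always seen at least as many 0s and at least as many 1s as it has reported. Running a strategy through faithful servers preserves its certificates.

Say that $x_a$ *dominates* $x_b$ if
$$\frac{c_a}{p_a}\le\frac{c_b}{p_b}\qquad\text{and}\qquad\frac{c_a}{1-p_a}\le\frac{c_b}{1-p_b}.$$
A *chain* is a list of variables in which each one dominates all later ones.

**Lemma 1.** *Let a block be partitioned into chains. There is a faithful server that tests each chain in list order and whose expected cost, for every user, is at most the expected cost of the queries.*

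*Proof.* We use induction on the number of variables, and write $y$ for the real values. Let the first query be $x_b$, and let $x_a$ be the head of its chain. The server tests $y_a$. It accesses all other variables through the server given by induction. If $a=b$, it simply reports what it obtains.

Let $a\ne b$. By the symmetry between 0 and 1, assume $p_a\ge p_b$, and put $r=(p_a-p_b)/(1-p_b)\le p_a$. If $y_a=1$, the server *peeks* with probability $r/p_a$.

- If it peeks, it obtains $y_b$ at once and uses $(x_b,x_a)=(y_b,y_a)$.
- Otherwise it uses $(x_b,x_a)=(y_a,y_b)$, and obtains $y_b$ only if $x_a$ is queried.

All other queries are passed on unchanged. We have $x_a+x_b=y_a+y_b$ and
$$\Pr[x_b=1,x_a=0]=(p_a-r)(1-p_b)=p_b(1-p_a).$$
So $(x_a,x_b)$ has the correct law, and the server is faithful.

A peek has probability $r$, and given a peek, $x_b=1$ with probability $p_b$. Hence peeking is independent of $x_b$, and therefore of the event that the user ever queries $x_a$. Let $t$ be the probability of that event. On these two variables, the expected cost incurred exceeds that of the queries by
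$$c_a+(r+(1-r)t)c_b-(c_b+tc_a)=(1-t)\bigl(c_a-(1-r)c_b\bigr).$$
This is at most 0, because $1-r=(1-p_a)/(1-p_b)$ and $x_a$ dominates $x_b$. ∎

We create chains in two ways, each of which raises costs by a factor of at most $1+\varepsilon$.

- *Major rounding* raises $c_i$ until $c_i/\max(p_i,1-p_i)$ is an integer power of $1+\varepsilon$.
- *Minor rounding* does the same for $c_i/\min(p_i,1-p_i)$.

The exponent is the *level* of the variable. Take the variables of a block that have the same level and lie on the same side of $1/2$. They agree in one of the two ratios, and the other ratio increases with the cost. Sorted by increasing cost, they therefore form a chain.

### 2.2 Polynomially many states

**Lemma 2.** *For each block and $\varepsilon\in(0,1/2]$, one can list a family $\mathcal F$ of $(n/\varepsilon)^{O(\varepsilon^{-1}\log(1/\varepsilon))}$ sets of variables with the following property. There is a faithful server that tests in batches, whose set of tested variables always lies in $\mathcal F$, and whose expected cost is at most $1+7\varepsilon$ times that of the queries.*

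*Proof.* Apply major rounding, so that a variable of level $\ell$ has cost in $[\frac12(1+\varepsilon)^\ell,(1+\varepsilon)^\ell]$. Let $S$ be a nonempty union of chain prefixes, of cost $t$. Let $T$ be the power of two with $t\le T<2t$.

Call a chain *cheap* if $(1+\varepsilon)^\ell\le\varepsilon T/n$. Chains with $(1+\varepsilon)^\ell>2T$ do not meet $S$. The number of remaining chains is at most some $L=O(\varepsilon^{-1}\log(n/\varepsilon))$ independent of $T$. Put $m=\lceil L/\varepsilon\rceil$.

Define $\bar S\supseteq S$ as follows. Include all cheap chains. In each remaining chain, round the cost of its intersection with $S$ up to a multiple of $T/m$, and include the longest prefix within that cost. Then $\bar S$ costs at most $t+2\varepsilon T\le(1+4\varepsilon)t$. Moreover, $S\subseteq S'$ implies $\bar S\subseteq\bar S'$, because doubling $T$ keeps cheap chains cheap and coarsens the grid.

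The set $\bar S$ is determined by $T$ and by $L$ nonnegative integers with sum at most $m+L$. There are $O(n\log(2n))$ possible values of $T$, and $\binom{m+2L}{L}\le(e(3+1/\varepsilon))^L$ such vectors. Let $\mathcal F$ consist of the resulting sets and $\emptyset$.

Run the server of Lemma 1, and really test $\bar S$ whenever it has asked for $S$. The expected cost grows by a factor of at most $(1+\varepsilon)(1+4\varepsilon)\le1+7\varepsilon$. ∎

*Proof of Theorem 2.* Consider the acyclic Markov decision process whose states are a set $S\in\mathcal F$ together with the number of 1s in $S$. An action stops or extends $S$ to a larger member of $\mathcal F$. By Lemma 2, every strategy can be simulated in this process at $1+7\varepsilon$ times its cost. Dynamic programming now solves SBFE.

For MP0, run the simulation of an optimal solution with probability $1/(1+7\varepsilon)$, and otherwise do nothing. This respects the budget. The best policy within the budget is found by the usual linear program over state–action probabilities. Finally, rescale $\varepsilon$. ∎

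## 3 A PTAS for MBT on Partition Matroids

In the *penalty problem* with parameter $H$, a strategy may stop at any time. Its *loss* is its cost, plus $H$ if it has no certificate. Let $V_H\le H$ be the minimum expected loss.

A *$W$-protocol* is a strategy of the following form. A token with value in $[W]=\{1,\dots,W\}$, initially 1, makes $W$ passes through the blocks $1,\dots,d$. When the token visits a block, the block runs a local strategy and then overwrites the token. What the block does may depend on the token, on its own past, and on private coins.

The following two lemmas are proved in Sections 6 and 4, respectively.

**Lemma 3.** *For every $\delta>0$ there is a computable $W$ such that every instance of the penalty problem has a $W$-protocol with expected loss at most $V_H+\delta H$ that tests only variables of cost at most $H$.*

**Lemma 4.** *Fix $W$ and $\delta>0$. Among $W$-protocols that test only variables of cost at most $H$, one whose expected loss is within $\delta H$ of the minimum can be computed in polynomial time.*

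Assume that $f$ is not constant and $\varepsilon<1$. Let $m=\lceil8/\varepsilon\rceil$ and $c_{\min}=\min_ic_i$.

**Algorithm ALG.**

1. Draw $t$ uniformly from $\{0,\dots,m-1\}$, and put $H_\ell=2^{t+m\ell}\varepsilon c_{\min}$.
2. Let $J\ge0$ be the least index with $H_J\ge\sum_ic_i$.
3. For $\ell=0,\dots,J$, while there is no certificate: use Lemmas 3 and 4 to solve the residual instance with penalty $H_\ell$ up to additive error $2^{-m-2}H_\ell$, and run the resulting protocol.
4. If there is still no certificate, test all remaining variables.

*Proof of Theorem 1.* Residual instances are again conjunctions of symmetric functions, and $J$ is polynomial in the input size. So ALG runs in polynomial time.

Let $T\ge c_{\min}$ be the random cost of an optimal evaluation strategy OPT. Fix $t$. Let $C_\ell$ be the cost of phase $\ell$, and let $A_\ell$ be the event that there is no certificate after the first $\ell$ phases.

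One candidate for phase $\ell$ follows OPT, reuses known outcomes, and gives up before the cost of OPT exceeds $H_\ell$. Since $2^{-m-2}H_\ell=H_{\ell-1}/4$, this gives
$$\mathbb EC_\ell+H_\ell\Pr[A_{\ell+1}]\le\mathbb E\Bigl[\mathbf 1_{A_\ell}\bigl(T\mathbf 1_{T\le H_\ell}+2H_\ell\mathbf 1_{T>H_\ell}\bigr)\Bigr]+\tfrac14H_{\ell-1}\Pr[A_\ell].$$
Separating out the case $T\le H_{\ell-1}/4$ bounds the right-hand side by
$$\tfrac12H_{\ell-1}\Pr[A_\ell]+\mathbb E\bigl[T\mathbf 1_{H_{\ell-1}/4<T\le H_\ell}+2H_\ell\mathbf 1_{T>H_\ell}\bigr].$$

Sum over $\ell$. For $\ell\ge1$, the term $\frac12H_{\ell-1}\Pr[A_\ell]$ is absorbed by the left-hand side for phase $\ell-1$. For $\ell=0$ it is at most $\varepsilon c_{\min}/4$. The term $H_J\Pr[A_{J+1}]$ pays for step 4.

Now average over $t$. The value $T$ lies in at most two of the intervals $(H_{\ell-1}/4,H_\ell]$, and it lies in two with probability at most $2/m$. The average of $\sum_{\ell:H_\ell<T}H_\ell$ is at most $2T/m$. Hence
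$$\mathbb E[\mathrm{cost}(\mathrm{ALG})]\le(1+6/m)\,\mathbb ET+\varepsilon c_{\min}/4\le(1+\varepsilon)\,\mathbb ET.\qquad∎$$

## 4 Computing a Near-Optimal Protocol

*Proof of Lemma 4.* Scale to $H=1$. Route the tests of each block through the server of Lemma 2, applied with parameter $\delta/14$ to the variables of cost at most 1. This preserves the law of the tokens and all certificates. The best protocol has expected cost at most 1, so its loss grows by at most $\delta/2$. We may thus restrict block $j$ to tested sets in a family $\mathcal F_j$ of polynomial size.

For $a,b\in[W]^W$, suppose that block $j$ is handed the tokens $a_1,\dots,a_W$ in turn. Define four matrices:

- $K_j(a,b)$ is the probability that the block writes $b_1,\dots,b_W$;
- $C_j(a,b)$ is the expectation of its cost times the indicator of that event;
- $K'_j(a,b)$ is the probability that it writes $b$ and ends without a 0-certificate;
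- $K''_j(a,b)$ is the probability that it writes $b$ and ends with a 1-certificate.

Let $M_j$ be the block-diagonal matrix with diagonal blocks $\left(\begin{smallmatrix}K_j&C_j\\0&K_j\end{smallmatrix}\right)$, $K'_j$, and $K''_j$.

The blocks are independent, and each output depends only on inputs already received. So the probability of a complete token history is the product of the corresponding entries of $K_1,\dots,K_d$. Consider $M_1\cdots M_d$, and in each of its parts sum the entries $(a,b)$ with $a_1=1$ and $a_{r+1}=b_r$ for all $r<W$. The three parts yield the expected cost, the probability of having no 0-certificate, and the probability of having a 1-certificate. Hence the expected loss is a fixed linear function of this product. Every product of consecutive $M_j$ has row sums at most $n+1$.

The achievable matrices $M_j$ form a linear image of a polytope with a polynomial-size description. Its variables are the probabilities of the state–action pairs. A state consists of the tokens received and written so far, a set $S\in\mathcal F_j$, and the number of 1s in $S$. An action extends $S$ or writes a token. The constraints are flow conservation, where the flow after a write is copied to each possible next input. Every behavior of the block gives such a flow, and normalizing a flow at each state gives a behavior.

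Divide the constant-dimensional space of matrices with entries in $[0,n+1]$ into cubes of side $\alpha$. For each block and each cube, use linear programming to find a behavior in that cube, if there is one. Then, for $j=1,\dots,d$, extend every stored prefix by every behavior found for block $j$, and store one prefix for each cube hit by $M_1\cdots M_j$. Output the best complete protocol.

Starting from an optimal protocol, replace block $j$ and then the prefix $1,\dots,j$ by their stored representatives, for $j=1,\dots,d$. Each replacement changes the loss by $O_W(n^2\alpha)$. So $\alpha=\Theta_W(\delta/n^3)$ suffices, and there are polynomially many cubes. ∎

## 5 Serving One Block with Few Batches

If a small probability of error is allowed, a block can be served with constantly many batches.

**Lemma 5.** *For all $\delta,B,\xi>0$ there is a $D$ with the following property. Let the costs of a block be minor-rounded with base $1+\delta$. Suppose the user follows each chain in order and its queries cost at most $2B$ in total. Then there is a server, which may abort, such that:*

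1. *It performs at most $D$ batches, including a last one after the user stops. Whether a query needs a new batch is determined by the sequence of queries, and a query that does not need one costs at most $\xi$.*
2. *Its cost is at most that of the queries plus $\xi$.*
3. *The interaction can be coupled with one in which the answers are the true values, so that with probability at least $1-\xi$ the two agree and the server does not abort.*
4. *Unless it aborts, it ends having seen at least as many 0s and 1s as it has reported.*

*Proof.* Let $J$ be a large integer and $b=\xi/(8J+11)$. Call a variable *small* if it costs at most $b$. Cut the query sequence greedily into *periods* of cost at most $b$. A query to a variable that is not small forms a period by itself and is tested directly. There are at most $4B/b+1$ periods.

**The buffer.** The server keeps a buffer of tested but unasked small variables, each with a *stored value* that is initially its real value. At the start of a period, let $\ell^*$ be the least level such that the unasked small variables of level at most $\ell^*$ cost at least $3b$ in total. If there is no such level, buffer all unasked small variables. Otherwise use one batch to make the buffer contain:

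- all unasked small variables of level below $\ell^*$;
- in each chain with level in $[\ell^*,\ell^*+J]$, the shortest prefix of its unasked small variables that costs at least $3b$, or all of them if they cost less.

The level $\ell^*$ never decreases, so the old buffer is contained in this set. The set costs at most $3b+2(J+1)\cdot4b=\xi$.

During the period, a query to a small variable of level at most $\ell^*+J$ finds it in the buffer and receives its stored value. Queries to other small variables are answered by coin flips with the correct bias. Let $G$ be the set of these variables.

**Settling a period.** At the end of the period, test $G$. Let $\Delta$ be the number of real 1s in $G$ minus the number of reported 1s in $G$. Let $\Phi$ be the set of variables of level at most $\ell^*$ still in the buffer, and let $S$ be the sum of their stored values. Redraw these stored values from their product distribution, conditioned on having sum $S+\Delta$. Abort if this is impossible.

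After each settlement, the number of real 1s among the tested variables equals the number of 1s among the reported and stored values. This gives properties 1, 2, and 4.

**The error.** A variable of level $\ell$ has variance between $\frac12c_i(1+\delta)^{-\ell}$ and $c_i(1+\delta)^{-\ell}$. Put $v=b(1+\delta)^{-\ell^*}$ and $\rho=(1+\delta)^{-J}$. The set $\Phi$ costs at least $2b$, so its total variance is at least $v$. The total variance of $G$ is at most $\rho v$. Since $\Delta$ is a sum of martingale differences, $\mathbb E\Delta^2\le2\rho v$.

Suppose that at the start of the period, the stored values have their product distribution and are independent of the user's view. Given the view at the end of the period, $S$ is a sum of independent Bernoulli variables and is independent of $\Delta$. So the redraw disturbs the joint law of the view and the stored values by at most $\mathbb E|\Delta|\cdot\min\{1,O(v^{-1/2})\}$, by Fact 2(a). As $\Delta$ is an integer,
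$$\mathbb E|\Delta|\le\min\{2\rho v,\sqrt{2\rho v}\}.$$
The disturbance is therefore $O(\sqrt\rho)$, both for $v\le1$ and for $v>1$.

The total over all periods is $O((BJ/\xi+1)(1+\delta)^{-J/2})$. This is at most $\xi$ for large $J$. ∎

## 6 Existence of Near-Optimal Protocols

This section proves Lemma 3. Scale to $H=1$ and write $V=V_1$. An optimal strategy never tests a variable of cost above 1, so we declare those variables untestable. Assume that there is no certificate at the outset.

Let $\delta$ be small, with $B=1/\delta$ an integer. It suffices to find a protocol with expected loss $V+O(\delta)$, where $O(\cdot)$ hides absolute constants. We first pass to an auxiliary game, and then turn a player of that game into a protocol.

### 6.1 Potentials and normalization

For a state $s$ of a block, optimize over local strategies from $s$, with cost $X$, to define
$$w(s)=\max\bigl(\Pr[\text{0-certificate}]-\mathbb EX\bigr),\qquad u(s)=\min\bigl(\mathbb EX+\Pr[\text{no 1-certificate}]\bigr).$$
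Both lie in $[0,1]$. Put $\omega=w+u$. If a local strategy of cost $X$ leads from $s$ to $s'$, then
$$w(s)\le\mathbb Ew(s')\le w(s)+\mathbb EX,\qquad u(s)-\mathbb EX\le\mathbb Eu(s')\le u(s).\tag{1}$$
The inequalities without $X$ hold because known outcomes can be reused for free. The other two hold because the given strategy can be run first. Write $w_j,u_j,\omega_j$ for the initial values of block $j$.

**We may assume $\sum_jw_j\le B$.** Otherwise, by continuity, we can multiply all costs by some $1/M>1$ so that $\sum_jw_j=B$. Let $V'$ be the optimum of the scaled instance, so $MV'\le V$. Take a protocol for the scaled instance with expected loss $V'+O(\delta)$, and append two passes.

The first pass checks for a certificate. If there is none, then in the second pass the blocks run strategies attaining $w$, until one of them finds a 0-certificate. This does not increase the expected loss. If the protocol still ends without a certificate, then all blocks have $w=0$. By (1), the product of the values $1-w$ over all blocks is a supermartingale. So this event has probability at most $e^{-B}\le\delta$. The expected loss in the original instance is thus at most $MV'+O(\delta)\le V+O(\delta)$.

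**The reference strategy.** Apply minor rounding with base $1+\delta$. This raises $V$ by at most $\delta$ and does not raise any $w_j$. By Lemma 1, some optimal deterministic strategy follows the chains in order. Stop it before its cost exceeds $B$, and call the result $\pi$. By Markov's inequality, $\pi$ has expected loss at most $V+O(\delta)$. If $X_j$ is its cost on block $j$, then $\sum_j\mathbb EX_j\le1$.

**We may assume $\sum_j\omega_j\le9B$.** For a local strategy from the initial state of block $j$, let $Y=\min(X,1)$ if it finds a 1-certificate and $Y=1$ otherwise. Cutting the strategy off at cost 1 shows $u_j\le2\mathbb EY$. Therefore
$$\mathbb E[e^{-X}\mathbf 1_{\text{1-certificate}}]\le1-\mathbb EY/2\le1-u_j/4.$$
If $\sum_ju_j>8B$, Fact 1 shows that $\pi$ finds a 1-certificate with probability at most $e^Be^{-2B}\le\delta$. In that case we count 1-certificates as failures, redefine $u\equiv0$, and forbid the finishing round defined below.

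**Thresholds.** We use three thresholds $\gamma>\eta>\theta$ with $\gamma\le\delta^5$. The arguments below need $\eta$ to be small in terms of $\delta$ and $\gamma$, and $\theta$ to be small in terms of $\delta,\gamma,\eta$. Fix computable choices $\eta(\gamma)$ and $\theta(\gamma)$ that meet these requirements. Let $\gamma_0=\delta^5$ and $\gamma_{i+1}=\theta(\gamma_i)$.

By telescoping, for some $i<\delta^{-5}$ the values $\gamma=\gamma_i$ and $\theta=\gamma_{i+1}$ satisfy
$$\sum_j\mathbb E\bigl[\min(X_j,\gamma)-\min(X_j,\theta)\bigr]\le\delta^5.\tag{2}$$
Fix these values, and put $\eta=\eta(\gamma)$, $N=\lceil\delta^{-2}/\gamma\rceil$, and $\beta=4\eta/\gamma$.

### 6.2 The coarse game

At any time each block is *in the pool*, *heavy*, or *discarded*. We call the player of the game the *controller*.

**Retiring a block.** A block leaves the pool by being *screened*. It runs a local strategy that stops as soon as $\omega\ge\gamma$ and, subject to this, maximizes
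$$\mathbb E[\omega(s')\mathbf 1_{\omega(s')\ge\gamma}]-\delta^{-2}\mathbb EX,$$
where $s'$ is its final state. If $\omega(s')\ge\gamma$, the block becomes heavy. Otherwise it is discarded, and it casts a *veto* with probability $u(s')/\delta$.

The maximum is nonnegative, so the expected cost of screening is at most $\delta^2\,\mathbb E\omega(s')$. Screening stops below $\gamma$ only where continuing is unprofitable. Hence, from the state of a discarded block, every local strategy that stops once $\omega\ge\gamma$ satisfies
$$\mathbb E[\omega(s^\circ)\mathbf 1_{\omega(s^\circ)\ge\gamma}]\le\delta^{-2}\,\mathbb EX,\tag{3}$$
where $s^\circ$ is its final state. Screening is free within the game. We pay for it when we construct the protocol.

**Moves.** Pool blocks always have $\omega<\eta$. There are two kinds of *move* on a pool block:

- Retire it, at cost 0.
- Test a variable $x_i$ with $c_i\le\eta$, at cost $c_i$, and then retire the block if $\omega\ge\eta$.

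An outcome is *loud* if the block becomes heavy or casts a veto. Otherwise it is *silent*. By (1), the state $s'$ after a move satisfies $\mathbb E\omega(s')\le2\eta+\delta^2\mathbb E\omega(s')$. Thus the *loud probability* of a move is at most $\mathbb E\omega(s')/\gamma\le\beta$. The *silent law* of a move is the law of its outcome conditioned on silence.

**Rounds.** A *round* is an adaptive sequence of moves during which loud outcomes are concealed. If a move is loud, the controller is shown an independent sample from its silent law. All further moves of that block in the round are only simulated, again with the silent laws. The true outcomes of the loud moves are revealed when the round ends.

Equivalently, the displayed outcomes are generated by the silent laws alone. Afterwards each move is independently marked loud with its loud probability, and the first mark of each block counts.

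The *cost* of a round is the total cost of its displayed moves, and its *intensity* is the sum of their loud probabilities. The *wear* of a block is the sum of the costs and loud probabilities of its displayed moves so far. Testing $x_i$ is allowed only if the wear plus $c_i$ is at most $\eta$. So wear never exceeds $\eta+2\beta\le3\beta$.

**The game.** First, all blocks with $\omega_j\ge\eta$ are retired, and the others form the pool. The controller then takes at most $R$ *steps*. A step is either a round or a batch of tests on one heavy block. Each heavy block allows at most $D$ batches, each of cost at most $3B$. The last step may be a *finishing round*, which retires every block in the pool.

The controller *wins* if, when it stops, one of the following holds:

- some heavy block has a 0-certificate;
- it has played the finishing round, no veto has occurred, and every heavy block has a 1-certificate.

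If there are more than $N$ loud outcomes in total, the game *overflows*: it ends, and the controller does not win. The controller's loss is the cost of its steps, plus 1 if it does not win.

Consider any controller whose rounds have expected total cost $O(B)$. Let $s_j$ be the state of block $j$ after screening, or its final state if it is never retired. By (1),
$$\sum_j\mathbb E\omega(s_j)\le O(B)+\delta^2\sum_j\mathbb E\omega(s_j),$$
so this sum is $O(B)$. It follows that
$$\mathbb E[\text{screening cost}]=O(\delta),\qquad\mathbb E[\text{number of loud outcomes}]=O(B/\gamma)=O(\delta N).\tag{4}$$
Similarly, the expected number of blocks that are retired because $\omega\ge\eta$ is $O(B/\eta)$.

### 6.3 From strategies to controllers

**Lemma 6.** *There are $D$ and $R$, depending only on $\delta$ and $\gamma$, for which some controller has expected loss $V+O(\delta)$. Each of its rounds has cost at most 1 and intensity at most $2N$.*

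*Proof.* Put $\tau=\delta/N$ and $\xi=\delta^2/N$, and require $\eta\le\tau/2$. When a block becomes heavy, attach the server of Lemma 5 with parameter $\xi$ to its untested variables. This determines $D$.

**The controller.** The controller simulates $\pi$. A query whose answer is already available is answered for free. Any other query is handled according to the displayed situation of its block.

- If the block is heavy, the query goes to its server.
- If the block is discarded, the query is answered by a coin flip with the correct bias.
- If the block is in the pool, the variable is tested, provided the wear rule allows it. Otherwise the block is retired and the query is handled anew.

A round ends when $\pi$ stops, when the next query needs a batch, or when the test moves and server queries of the round reach total cost $\tau/2$. This total is at most $\tau$.

If the round contained a loud move, the controller *rewinds* $\pi$ to just before the query that caused the first one. It forgets the simulated outcomes and the coins flipped since that query. It remembers real outcomes and server answers.

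If the round contained no loud move, the controller performs any batches that the next query needs, and continues. If $\pi$ has stopped, the servers perform their last batches, the controller plays the finishing round if $\pi$ has a 1-certificate, and it stops. The controller gives up if a server aborts or if the total intensity exceeds $N$.

At most $N+1$ rounds are rewound. So test moves and server queries cost at most $B+(N+1)\tau\le2B$ in total. Every simulated run is a path of $\pi$, so the queries to each server follow the chains. Lemma 5 therefore applies. The number of steps is at most some $R=O(B/\tau+ND)$.

**Reduction to discarded blocks.** The loss is always $O(B)$. So we may assume that the servers give true answers, at an expected expense of $O(N\xi B)=O(\delta)$.

Call a query *kept* if it is never rewound. Whether a query to a discarded block is kept is determined by the true history before it is answered. We can therefore identify the kept coin flips with the true values, and treat the other flips as private randomness. The kept queries then form the run of $\pi$ on $x$. If the game ends early, we let this run continue for the sake of the analysis.

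By (4), the game overflows with probability $O(\delta)$. The expected intensity of the moves really made equals the expected number of loud moves, and simulated moves add at most $3\beta$ per loud block. So the total intensity also exceeds $N$ with probability only $O(\delta)$.

Let $\mathcal D$ be the set of blocks discarded before the finishing round, and let $s_j$ be the state in which $j\in\mathcal D$ is discarded. Let $X'_j\le X_j$ be the cost of the later kept queries to variables of block $j$ that are not set in $s_j$. The controller does not pay for these. Let $E_j$ be the event that their answers extend $s_j$ to a 0-certificate. Let $F$ be the event that $\pi$ finds a 1-certificate.

A pool block cannot contain a 0-certificate. On $F$, all pool blocks have $\omega=0$, so the finishing round has intensity zero. Hence the expected loss of the controller exceeds that of $\pi$ by at most
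$$O(\delta)+\mathbb E\sum_{j\in\mathcal D}(\mathbf 1_{E_j}-X'_j)+\Pr[F\text{ and a veto occurs}].\tag{5}$$

**Discarded blocks receive little work.** A block enters $\mathcal D$ only if it reached $\omega\ge\eta$, or had wear above $\eta/2$, or received a query of cost above $\eta/2$. The total wear is $O(N)$, and all queries together cost at most $RB$. So $\mathbb E|\mathcal D|\le C/\eta$, where $C$ depends only on $\delta$ and $\gamma$.

Require $\theta\le\delta^5\eta/C$. By (2), the variable $Z=\sum_{j\in\mathcal D}\min(X'_j,\gamma)$ satisfies
$$\mathbb EZ\le\delta^5+\theta\,\mathbb E|\mathcal D|\le2\delta^5.$$

Consider any local strategy from $s_j$, with cost $X$. Interrupt it as soon as $\omega\ge\gamma$, or just before a test that would take its cost above $\gamma$. Let $s^\circ$ be the state at which it is interrupted or stops. The cost up to that point is at most $\min(X,\gamma)$.

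**Lost 0-certificates.** Every run that finds a 0-certificate is interrupted, and the net gain after an interruption is at most $w(s^\circ)$. By (3),
$$\Pr[\text{0-certificate}]-\mathbb EX\le\delta^{-2}\,\mathbb E\min(X,\gamma)+\gamma\Pr[X>\gamma]\le2\delta^{-2}\,\mathbb E\min(X,\gamma).$$
Apply this to the kept queries on each discarded block, conditionally on the history up to its discarding. The second term of (5) is then at most $2\delta^{-2}\mathbb EZ=O(\delta)$.

**Vetoes.** Let $Y=\min(X,\gamma)$ if the local strategy finds a 1-certificate, and $Y=\gamma$ otherwise. If $\omega(s^\circ)<\gamma$, then $u(s^\circ)\le Y$: either $Y=\gamma$, or $s^\circ$ is a 1-certificate. So (1) and (3) give
$$u(s_j)\le\mathbb EY+\delta^{-2}\mathbb EY+\mathbb EY\le2\delta^{-2}\mathbb EY.$$
Consequently,
$$\mathbb Ee^{-Y/\gamma}\le1-\frac{\mathbb EY}{2\gamma}\le\exp\Bigl(-\frac{\delta^2u(s_j)}{4\gamma}\Bigr).$$

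Let $Y_j$ be this variable for the kept queries on block $j$. Apply Fact 1, starting each block when it is discarded, and then Markov's inequality. Except with probability $e^{-\delta^4/\gamma}\le\delta$,
$$\frac{\delta^2}4\sum_{j\in\mathcal D}u(s_j)\le\sum_{j\in\mathcal D}Y_j+\delta^4.$$
On $F$ we have $\sum_jY_j=Z$, and $\Pr[Z>\delta^4]\le2\delta$. So the probability that $F$ holds and $\sum_{j\in\mathcal D}u(s_j)>8\delta^2$ is at most $3\delta$. The probability that a veto occurs while the running sum of the $u(s_j)$ is at most $8\delta^2$ is at most $8\delta$. Thus the last term of (5) is at most $11\delta$. ∎

### 6.4 From controllers to protocols

**Lemma 7.** *If $\eta$ is small enough in terms of $\delta,N,D,R$, then the controller of Lemma 6 yields a $W$-protocol with expected loss $V+O(\delta)$. Here $W$ depends only on $\delta,N,D,R$.*

*Proof.* Put $\zeta=\delta^2/R^2$. In this proof, *bounded* means bounded in terms of $\delta,N,D,R$, and in particular independently of $\eta$.

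**Types.** Round costs to multiples of $\zeta$. Round each distribution on a finite set to a fixed finite $\zeta$-net in total variation distance.

The *0-type* of a state is its status. Its *$(r+1)$-type* consists of its status and the set of all pairs
$$(\text{rounded cost of the batch},\ \text{rounded law of the }r\text{-type after the batch}),$$
taken over the batches of cost at most $3B$. The *type* of a heavy block with $r$ batches left is its $r$-type. The number of types is bounded.

The *label* of a loud outcome is either "veto" or the type of the new heavy block. Let $\mathcal L$ be the set of labels. Splitting the intensity of a round by label gives an *intensity vector* $\lambda\in\mathbb R^{\mathcal L}$.

**Signals and plans.** The *signal* of a batch is the new type of the block. The signal of a round, or of the initial retirement, is the multiset of loud labels, or "overflow". Number the heavy blocks by step of arrival, then by label, then by index. The possible signal sequences form a tree of bounded size. A node of this tree determines the types of all heavy blocks.

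A *plan* assigns one of the following instructions to each node.

- Stop.
- Perform a batch, specified by the number of a heavy block and a pair from its type.
- Play a round, specified by whether it is finishing, by its rounded cost (at most $1+\zeta$), and by its intensity vector. The vector is rounded down to multiples of $\zeta/|\mathcal L|$ and has sum at most $2N$.

The number $\Pi$ of plans is bounded.

In the *nominal play* of a plan, the initial signal has its true law. A batch produces its signal according to the specified law, and a round according to independent Poisson variables with the specified means. The costs are as specified, and the path taken determines whether the play wins. Let $\mathrm{val}(p)$ be the expected loss of the nominal play of plan $p$.

We use two observations.

- **(A)** Suppose that at every node the cost and the signal law of some play differ from the nominal ones by at most $e$. Then its expected loss differs from $\mathrm{val}(p)$ by $O(R^2Be)$. Indeed, there are at most $R$ steps, and nominal losses are $O(RB)$. For $e=O(\zeta)$ the difference is $O(\delta)$.
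- **(B)** Given the displayed moves of a round, its label counts are within distance $4\beta\|\lambda\|_1$ of independent Poisson variables with means $\lambda$. Indeed, the probability that some block is marked twice is at most $3\beta\|\lambda\|_1$, and Fact 2(b) contributes $\beta\|\lambda\|_1$.

We require $\beta N\le\zeta$.

**Unfolding the controller.** We generate a state of the game and of the controller at every node, from the root downwards. At a node, let the controller choose its step. If the step is a round, also generate its displayed moves. Then, for each signal of positive conditional probability, sample the rest of the step's outcome conditionally on that signal. This gives the state at the corresponding child. The initial retirement is treated in the same way, and children of probability zero get the instruction to stop.

Rounding the steps chosen at all nodes gives a random plan $P$. Walking down the generated tree with the true conditional signal probabilities reproduces the game. By (A) and (B), $\mathbb E\,\mathrm{val}(P)\le V+O(\delta)$.

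The plans of probability less than $\delta/\Pi$ have total probability at most $\delta$, and values are nonnegative. So there is a plan $p$ with
$$\Pr[P=p]\ge\delta/\Pi\qquad\text{and}\qquad\mathrm{val}(p)\le V+O(\delta).$$
Let $Q$ be the law of the unfolding conditioned on $P=p$. Its relative entropy with respect to the unconditioned law is at most $h=\ln(\Pi/\delta)$, which is bounded.

**Local rules.** Consider a block $j$ that starts in the pool. Its *record* at a node $\nu$ lists its displayed moves and outcomes, round by round, in the non-finishing rounds on the path up to and including $\nu$. Let $Q_j^\nu$ be the law of this record under $Q$.

Define a *local rule* for block $j$ as follows. Given the current node and its record so far, the block chooses its next move, or ends its part of the round, with the corresponding conditional probabilities under $Q$. After a record of $Q$-probability zero, it makes no further moves in non-finishing rounds. Let $\hat Q_j^\nu$ be the law of the record when the block follows this rule and its outcomes follow the silent laws. We claim that
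$$\sum_j\mathrm{KL}(Q_j^\nu\,\|\,\hat Q_j^\nu)\le h.\tag{6}$$

Expand the $j$-th term by the chain rule. The choices of moves contribute nothing. Each outcome contributes the divergence between its $Q$-law, given the block's record and the move, and the silent law. By convexity, this can only grow if we condition on everything generated earlier on the path to $\nu$. Under the unconditioned law, each outcome follows the silent law given this entire past. So the enlarged terms, over all blocks, are distinct terms in the chain-rule expansion of the relative entropy of $Q$ along the path. This proves (6).

**The local rules reproduce the plan.** Fix a node $\nu$ at which $p$ plays a round. Let $\varphi_j\in[0,3\beta]$ be the contribution of block $j$ to the cost of this round, or to one fixed coordinate of its intensity vector. This is a function of the record. For a finishing round, we define $\varphi_j$ by retiring the block from its last displayed state, if that state is in the pool. This overcounts by at most $\beta N$ in total, because of blocks that were loud earlier.

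Thus $S=\sum_j\mathbb E_{Q_j^\nu}\varphi_j$ agrees with the plan up to rounding and this overcount, and $S\le3N$. Put
$$\Delta=\sum_j\bigl|\mathbb E_{Q_j^\nu}\varphi_j-\mathbb E_{\hat Q_j^\nu}\varphi_j\bigr|.$$
For probability vectors $q,\hat q$, we have $\sum(\sqrt q-\sqrt{\hat q})^2\le\mathrm{KL}(q\|\hat q)$. By Cauchy–Schwarz,
$$|\mathbb E_q\varphi-\mathbb E_{\hat q}\varphi|^2\le2\,\mathrm{KL}(q\|\hat q)\,(\mathbb E_q\varphi^2+\mathbb E_{\hat q}\varphi^2).$$
A second application of Cauchy–Schwarz, together with (6), gives
$$\Delta^2\le6\beta h\,(2S+\Delta).$$

Now let the blocks generate their records independently by their local rules, for all nodes in advance. Then $\sum_j\varphi_j$ has mean within $\Delta$ of $S$ and variance at most $3\beta(S+\Delta)$. Both bounds tend to zero with $\beta$, uniformly over instances. The numbers of nodes and labels are bounded. So for small enough $\eta$,
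$$\sum_{\nu}\ \sum_{\text{coordinates}}\mathbb E\Bigl|\sum_j\varphi_j-S\Bigr|\le\zeta,\tag{7}$$
where the cost counts as one of the coordinates.

**The protocol.** The token stores the current node and the labels collected in the current pass. The first pass performs the initial retirement. Each later pass executes the instruction of $p$ at the current node.

- For a batch, the addressed block performs a batch that realizes the specified pair. One exists by the definition of its type.
- For a round, each pool block follows its local rule with real tests, or retires if the round is finishing. It stops at its first loud outcome and adds the label to the token.

The token has bounded size. A heavy block can determine its number from the token and its own past.

This is a play of the coarse game. We may generate it by first drawing the independent records above and then the loud marks. Blocks that were loud earlier drop out, which changes the cost and the intensity vector of a round by at most $3\beta N$. By (7), (B), and the definition of types, the largest deviation $e$ from the nominal play has expectation $O(\zeta)$. By (A), the expected loss in the game is at most $\mathrm{val}(p)+O(\delta)\le V+O(\delta)$.

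It remains to compare the loss in the game with the real loss. Screening adds $O(\delta)$ by (4). If the play wins through a finishing round, append one pass in which each discarded block runs a strategy attaining $u(s_j)$. In expectation, the cost of this pass plus its probability of failing to produce a 1-certificate is at most
$$\mathbb E\Bigl[\mathbf 1_{\text{no veto}}\sum_{j\text{ discarded}}u(s_j)\Bigr].$$
The sum of the veto probabilities $u(s_j)/\delta$, up to and including the first veto, has expectation at most 1. So this quantity is at most $\delta$. ∎

*Proof of Lemma 3.* Lemmas 6 and 7 give a protocol with expected loss $V+O(\delta)$. Its size depends only on $\delta$ and on the index $i<\delta^{-5}$ chosen for (2). Take the largest of these finitely many computable bounds, enlarge it to accommodate the two passes of Section 6.1, and rescale $\delta$. ∎

## 7 Hardness for Binary Matroids

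We use the following result [1, 8]: for every constant factor, it is NP-hard to approximate the minimum distance of a binary linear code within that factor. The hardness holds for the gap version, under deterministic reductions.

*Proof of Theorem 3.* Take a code of length $n$ and minimum distance $\Delta$, and consider the column matroid of a generator matrix. Set $c_i=1$ and $p_i=1/(2n)$ for all $i$. A set of columns fails to span iff its complement contains the support of a nonzero codeword. So every 0-certificate contains at least $\Delta$ zeros.

One strategy tests the support of a minimum-weight codeword, and tests everything else if it sees a 1. Its expected cost is at most $\Delta+n\cdot\Delta/(2n)\le2\Delta$.

The all-zero input has probability at least $1/2$. On this input, an $\alpha$-approximation algorithm therefore makes at most $4\alpha\Delta$ tests in expectation, and it always makes at least $\Delta$. Running it on this input gives a number that is always at least $\Delta$, and is at most $8\alpha\Delta$ with probability at least $1/2$. For constant $\alpha$, this implies NP = RP. ∎

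## 8 Conclusion

MBT on partition matroids can be approximated arbitrarily well for arbitrary costs, whereas binary matroids admit no constant factor unless NP = RP. We do not know whether the partition case is NP-hard, so an exact polynomial-time algorithm is not ruled out. The exponent in Theorem 1 comes from iterating a tower-type function, and a scheme with a practical running time would need new ideas. Laminar and graphic matroids are the natural next cases.
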